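\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Using Martingales to Find the Lifespan of Long Waves\\ in a Random FPUT Lattice}
\author{Claude}
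\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of wavelength $1/\ep$ of a linear Fermi-Pasta-Ulam-Tsingou lattice with i.i.d.\ masses and springs. Up to any time $T\ge1/\ep$, their $\ell^2$ distance from a solution of the wave equation is almost surely $O(\sqrt{\ep T\log\log T})$. This is sharp, and the wave equation fails at times of order $\ep^{-2}/\log\log(1/\ep)$. A pair of heat equations in a random frame lasts far longer. Up to time $\exp(\ep^{-\alpha})$, its $\ell^\infty$ error is almost surely $\ep^{(1-\alpha)/2+o(1)}$ if $0<\alpha\le1$, and stays away from zero if $\alpha>1$. The proofs insert the random coefficients one at a time, which nearly turns the Green's function into a martingale.
\end{abstract}

\section{Introduction}
We determine for how long, and how accurately, effective equations describe solutions of the linear Fermi-Pasta-Ulam-Tsingou (FPUT) lattice
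\begin{equation}\label{fput}
\dot r(j)=p(j+1)-p(j),\qquad m(j)\dot p(j)=k(j)r(j)-k(j-1)r(j-1),\qquad j\in\Z,
\end{equation}
with the long wave data $r(j,0)=\Phi(\ep j)/k(j)$ and $p(j,0)=\Psi(\ep j)$. Each of the sequences $m(j)$ and $1/k(j)$ is i.i.d., with values in a compact subset of $(0,\infty)$. Their means are $\bar m$ and $1/\tilde k$, and their standard deviations $\sigma_m$ and $\sigma_k$ are not both zero. We take the two sequences to be independent of each other, a point which \cite{MW1} does not specify. No density is assumed, so a chain with two kinds of masses is allowed.

The solution has $\ell^2$ norm of order $\ep^{-1/2}$. McGinnis and Wright \cite{MW1} proved that for times $O(1/\ep)$ it differs from a solution of the wave equation with speed $c=(\tilde k/\bar m)^{1/2}$ by $O(\sqrt{\log\log(1/\ep)})$ almost surely, and by $O(1)$ in mean. They left open whether this is sharp, and whether any effective equation holds almost surely for longer times. Their later article \cite{MW2} reaches times $\ep^{-3}$ for masses with a special correlation structure, and \cite{HMWW} gives a formal theory of the attenuation of solitary waves by i.i.d.\ springs. For the continuous wave equation in one dimension, the expansion in \cite{DGR} is valid for times $o(\ep^{-4/3})$ in our units. Sch\"affner and Schweizer \cite{SS} bound the critical time in terms of the growth of correctors, and find that it is $\ep^{-2}$ for i.i.d.\ media with matched impedance, where there is no backscattering.

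We answer both questions. First, the $\ell^2$ error of the wave equation up to \emph{any} time $T\ge1/\ep$ is
\[
O\big(\sqrt{\ep T\log\log T}\big)\ \text{almost surely}\qquad\text{and}\qquad O\big(\sqrt{\ep T}\big)\ \text{in mean},
\]
for less regular data than in \cite{MW1} (Theorem \ref{wave thm}). The almost sure bound is attained, in particular on the time scale of \cite{MW1}, and the relative error stops tending to zero at times of order $\ep^{-2}/\log\log(1/\ep)$ (Theorem \ref{wave sharp}).

Our main result concerns what happens next. Let the two d'Alembert profiles evolve by the heat equation with diffusivity
\[
\gamma:=\tfrac18\big(\sigma_m^2/\bar m^2+\tilde k^2\sigma_k^2\big),
\]
and add a certain random walk to the position $j$. The exact formula is \eqref{heat}. For Schwartz data and almost every realization, the largest error this makes, over all sites and all $|t|\le\exp(\ep^{-\alpha})$, is
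\[
\ep^{(1-\alpha)/2+o(1)}\quad\text{if }0<\alpha\le1,\qquad\text{and of order one if }\alpha>1
\]
(Theorems \ref{heat thm} and \ref{heat sharp}). In particular it is at most $\ep^{1/2-o(1)}$ on every polynomial time scale.

The form of this approximation is not new. It is the O'Doherty--Anstey picture \cite{OA}, justified in \cite{CF,LBP} (see also \cite{FGPS}) as a limit in distribution for the front of a pulse crossing a continuous slab of thickness $O(\ep^{-2})$. For random masses, $\gamma\la^2$ is the Lyapunov exponent at small frequency $\la$ found in \cite{MI}. What we add is an almost sure estimate on the whole lattice, with the optimal exponents for both the error and the time. Our handling of oscillating sums follows the weak disorder method of Pastur and Figotin \cite{PF}, which is combined with martingales in \cite{HV}. A bound growing like $\sqrt T$ for weakly disordered Schr\"odinger equations is proved by other means in \cite{BDH}.

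Section \ref{derive} computes the effect of inserting one coefficient and derives the heat equation. Section \ref{prob} contains the martingale estimates. The upper bounds on the errors are in Section \ref{errors}, the lower bounds are in Section \ref{sharp}, and Section \ref{conc} lists what remains open.

\section{Truncation and derivation of the effective heat equation}\label{derive}
From now on $t$ stands for $ct$. We interleave the unknowns and the coefficients:
\[
u(2j):=\sqrt{\tilde k\bar m}\,p(j),\quad u(2j+1):=k(j)r(j),\qquad \mu(2j):=\frac{m(j)}{\bar m},\quad \mu(2j+1):=\frac{\tilde k}{k(j)}.
\]
Write $j=\lfloor n/2\rfloor$ and $Du(n):=u(n+1)-u(n-1)$. Then \eqref{fput} becomes
\begin{equation}\label{main eq}
\mu\dot u=Du,\qquad u(n,0)=f_\ep(n):=B(\ep j)-(-1)^nA(\ep j),
\end{equation}
where $2A:=\Phi-\sqrt{\tilde k\bar m}\,\Psi$ and $2B:=\Phi+\sqrt{\tilde k\bar m}\,\Psi$. The variables $y_n:=\mu(n)-1$ are independent and have mean zero. Their laws depend only on the parity of $n$, and their variances satisfy $\sigma_n^2+\sigma_{n+1}^2=8\gamma$. Define a two-sided random walk $\chi$ and a coordinate $x$ by
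\[
\chi(0)=0,\qquad \chi(n+1)-\chi(n)=y_n,\qquad x(n):=\tfrac12(n+\chi(n)).
\]

\begin{remark}
We write $X\ls Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\ls X$. The constant $C$, and the small constant $c_0>0$, may change from line to line. They depend only on the laws of $m$ and $k$ and, where these occur, on the data and the fixed parameters. Constants $C_\omega$ may also depend on the realization and are almost surely finite. The norms of $\ell^2,\ell^1,\ell^\infty$ are $\norm\cdot,\norm\cdot_1,\norm\cdot_\infty$, and $\norm f_\mu^2:=\sum\mu|f|^2$. The norm $\norm\cdot_{L^q}$ of a random variable is taken on the probability space.
\end{remark}

Let $U(t):=e^{\ii tH}$, where $H:=-\ii\mu^{-1}D$ is self-adjoint for $\langle\cdot,\cdot\rangle_\mu$. Let $\Pi_R$ be the spectral projection of $H$ on $[-R,R]$. The Green's function is
\[
G:=(s\mu-D)^{-1},\qquad s=\eta+\ii\la,\quad 0<\eta\le1,
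\]
with entries $G(n,n')$. A superscript $0$ refers to the medium $\mu\equiv1$, and $e_n$ is the $n$th unit vector. The next two lemmas are deterministic. They hold for every medium $\mu$ with values in a fixed compact subset of $(0,\infty)$.

\begin{lemma}\label{basic}
(a) We have $\norm{DU(t)f}\ls\norm{Df}$ and $\norm f_\infty^2\le2\norm f\norm{Df}$. Moreover $\norm{\Pi_Rf}_\infty\ls R^{1/2}\norm f$ and $\norm{\Pi_Rf}\ls R^{1/2}\norm f_1$.

(b) We have $\norm G\ls1/\eta$, $G(n,n')=(-1)^{n-n'}G(n',n)$ and $\re G(n,n)=\eta\norm{Ge_n}_\mu^2$.

(c) For $R\le1$, $\int_{-R}^R|G(n,n')|\,d\la\ls R\log\frac2{R\eta}$ and $\int_{-R}^R\re G(n,n)\,d\la\ls R+\eta$.

(d) Let $w_L(n):=e^{-c_0\eta|n-L|}$. Then
\[
\eta\sum_n\frac{|G(n,L)|^2}{w_L(n)}\ls\re G(L,L),\qquad \eta\int_\R\sum_nw_L|Gf|^2\,d\la\ls\sum_nw_L|f|^2 .
\]
\end{lemma}

\begin{proof}
(a) The first bound holds because $\norm{Df}\asymp\norm{Hf}_\mu$. The second follows by telescoping $f(n)^2$ in steps of two. It implies the third, and the fourth is dual to the third.

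(b) Conjugation by $(-1)^n$ sends $D$ to its transpose $-D$, which gives the symmetry. The other claims follow from $\re\langle\psi,(s\mu-D)\psi\rangle=\eta\norm\psi_\mu^2$.

(c) By the spectral theorem $G(n,n')=\int(s-\ii\xi)^{-1}d\varpi(\xi)$, where $\varpi$ has bounded support and $|\varpi|([-R',R'])\ls R'$ for all $R'$ by (a). Integrate in $\la$, treating $|\xi|\le2R$ and $|\xi|>2R$ separately.

(d) Let $w$ be a bounded weight whose neighboring values have ratio at most $e^{c_0\eta}$. Summation by parts gives $|2\re\langle w\psi,D\psi\rangle|\le\eta\sum w\mu|\psi|^2$. For the first bound take $\psi=Ge_L$ and $w=\min(1/w_L,R)$, and let $R\to\infty$. Taking $\psi=U(t)\mu^{-1}f$ shows that $\sum w_L\mu|\psi|^2$ grows at most like $e^{\eta t}$. The Laplace transform of this $\psi$ is $Gf$, so Plancherel's theorem gives the second bound.
\end{proof}

Now we truncate. Let $G_L$ be the Green's function of the medium which equals $\mu(n)$ for $n<L$ and $1$ for $n\ge L$. Assume $|s|\le s_0$, where $s_0$ is a small constant. Let $z$ be the root near $1$ of $1/z-z=s$, and put $\beta:=s/(z+1/z)$ and $\nu:=|s|^2+\eta$. Then
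\[
z=e^{-s/2+O(|s|^3)},\quad 1-|z|^2\asymp\eta,\quad z+1/z=2\re(1/z)+O(\eta),\quad \beta=s/2+O(|s|^3),\quad \re\beta=O(\eta).
\]
For sites $n,n'\le L$ we use the notation
\[
\tau_L:=G_L(n,L),\qquad \tau'_L:=G_L(L,n'),\qquad P_L:=\tau_L\tau_L',\qquad g_L:=G_L(L,L),
\]
\[
\rho_L:=(z+1/z)g_L-1,\qquad Y_L:=sy_Lg_L=\beta y_L(1+\rho_L),\qquad \Gamma_L:=\eta\sum_{l<L}\mu(l)|G_L(l,L)|^2 .
\]
One may think of $\tau_L$ and $\rho_L$ as transmission and reflection coefficients. The quantity $\Gamma_L$ measures the energy which the medium retains for times of order $1/\eta$.

\begin{lemma}\label{sweep}
(a) We have $0<|g_L|\le2$, $1-|\rho_L|^2=4\re(1/z)\Gamma_L+O(\eta)$ and $|\tau_L|^2\ls\re G_L(n,n)$.

(b) Inserting the coefficient at $L$ has the following effect:
\begin{gather}
G_{L+1}=G_L-\frac{sy_L}{1+Y_L}G_L(\cdot,L)G_L(L,\cdot),\label{rank one}\\
\tau_{L+1}=\frac{z\tau_L}{1+Y_L},\qquad P_{L+1}=\frac{-z^2P_L}{(1+Y_L)^2},\qquad \rho_{L+1}=-z^2\Big(\frac{1+\rho_L}{1+Y_L}-1\Big),\label{rec}\\
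g_{L+1}=z-\frac{z^2g_L}{1+Y_L},\qquad \Gamma_{L+1}=\Big|\frac z{1+Y_L}\Big|^2\big(\Gamma_L+\eta\mu(L)|g_L|^2\big).\label{rec2}
\end{gather}

(c) We have $\eta|\partial_s\tau_L|\ls(\re G_L(n,n))^{1/2}(\Gamma_L^{1/2}+\eta)$ and $\eta|\partial_s\rho_L|\ls\Gamma_L^{1/2}+\eta$.

(d) We have $\norm{(G-G_L)e_n}\ls\eta^{-3/2}|\tau_L|$ and $G(n,L)=G(L,L)\tau_L/g_L$.
\end{lemma}

\begin{proof}
Where $\mu=1$, the solutions of $s\psi=D\psi$ are spanned by $z^{-l}$ and $(-z)^l$, and only the second decays as $l\to\infty$. Hence
\begin{equation}\label{outgoing}
G_L(l,n)=(-z)^{l-L}G_L(L,n),\qquad G_L(n,l)=z^{l-L}G_L(n,L)\qquad(n\le L\le l).
\end{equation}
The same formulas hold with $G_{L+1}$ in place of $G_L$.

(a) Let $\psi=G_Le_L$. By \eqref{outgoing}, its equation at $L$ reads $\psi(L-1)=1-g_L/z$. Multiply its equation by $\bar\psi$, sum over $l<L$ and take real parts. This gives
\[
\Gamma_L=\re\big(\bar g_L\psi(L-1)\big)=\re g_L-|g_L|^2\re(1/z),
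\]
which implies $|g_L|\le2$ and the formula for $1-|\rho_L|^2$. Lemma \ref{basic}(b) gives $\re g_L>0$ and, with \eqref{outgoing}, $\re G_L(n,n)\ge\eta|\tau_L|^2/(1-|z|^2)$.

(b) Formula \eqref{rank one} is the resolvent identity for a perturbation of rank one. It gives $G_{L+1}(n,L)=\tau_L/(1+Y_L)$, and then \eqref{outgoing} gives $\tau_{L+1}$. The rest follows from this and from $G_{L+1}(L,L+1)=1-g_{L+1}/z$.

(c) By \eqref{outgoing},
\[
-\partial_s\tau_L=\sum_{l<L}G_L(n,l)\mu(l)G_L(l,L)+\frac{\tau_Lg_L}{1+z^2}.
\]
Apply Cauchy--Schwarz and Lemma \ref{basic}(b). The bound for $\rho_L$ follows from the case $n=L$.

(d) The first claim follows from $G-G_L=-sG\,y1_{[L,\infty)}G_L$ and \eqref{outgoing}. In the second, the difference of the two sides vanishes at $n=L$ and is an $\ell^2$ solution of the homogeneous equation on $n<L$. The summation used in (a) shows that it is zero.
\end{proof}

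By \eqref{rec}, the vector $(1,\rho_L)^{\mathsf T}/\tau_L$ is multiplied at each step by
\[
M_L:=M(I+\beta y_LM'),\qquad M:=\begin{pmatrix}1/z&0\\0&-z\end{pmatrix},\quad M':=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
With $V=V(L,i):=M^{-i}M_{L+i-1}\cdots M_L$ we therefore have
\begin{equation}\label{block}
\tau_{L+i}=\frac{z^i\tau_L}{V_{11}+V_{12}\rho_L},\qquad \rho_{L+i}=(-z^2)^i\,\frac{V_{21}+V_{22}\rho_L}{V_{11}+V_{12}\rho_L}.
\end{equation}
The substitution $u(n)\mapsto(-1)^nu(-n)$ reflects the medium in \eqref{main eq}. So all of these statements have mirror images, in which coefficients are inserted on the left.

The effective equation comes from the Taylor expansion
\begin{equation}\label{taylor}
\begin{split}
\frac{e^{\la^2\sigma_L^2/8+\ii\la y_L/2}}{1+Y_L}={}&1-\beta y_L\rho_L+\beta^2\sigma_L^2(\rho_L+\rho_L^2)\\
&+(\ii\la/2-\beta)y_L+\beta^2(y_L^2-\sigma_L^2)(\tfrac12+\rho_L+\rho_L^2)+O(|s|\nu).
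\end{split}
\end{equation}
Each displayed term after the $1$ either has mean zero or oscillates with $\rho_L$. In view of \eqref{rec}, this suggests that crossing from $n$ to $n'>n$ multiplies a wave of frequency $\la$ by $\exp(-\ii\la(x(n')-x(n))-\gamma\la^2(n'-n)/2)$. So let $\A(X,S)$ and $\B(X,S)$ solve
\[
\partial_S\A=\gamma\partial_X^2\A,\qquad\partial_S\B=\gamma\partial_X^2\B,\qquad \A(\cdot,0)=A,\quad\B(\cdot,0)=B.
\]
The wave approximation of \cite{MW1} and the heat approximation are
\begin{align}
v(n,t)&:=B(\ep(j+t))-(-1)^nA(\ep(j-t)),\label{wave}\\
\tilde u(n,t)&:=\B\big(\ep(x(n)+t),\ep^2|t|\big)-(-1)^n\A\big(\ep(x(n)-t),\ep^2|t|\big).\label{heat}
\end{align}
We will estimate their errors
\[
E_\ep(T):=\sup_{|t|\le T}\norm{u(t)-v(t)}\qquad\text{and}\qquad\tilde E_\ep(T):=\sup_{|t|\le T}\norm{u(t)-\tilde u(t)}_\infty .
\]

\section{Probabilistic estimates}\label{prob}
Let $\F_L$ be generated by the $y_l$ with $l<L$, so that $G_L$ is $\F_L$-measurable. We write $\Delta(R)$ for any $\F_{L+1}$-measurable variable which has conditional mean zero given $\F_L$ and modulus $\ls R$. We use three standard tools.

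\emph{Azuma's inequality.} If complex martingale differences satisfy $|\Delta_L|\le R_L$ with $R_L$ measurable for $\F_L$, then $\Prob(|\sum\Delta_L|\ge a,\ \sum R_L^2\le b)\le4e^{-a^2/(4b)}$.

\emph{Pinelis' inequality} \cite[Theorem 3.5]{Pi}. If martingale differences in a Hilbert space satisfy $\norm{\Delta_L}\le R_L$ with $R_L$ deterministic, then $\Prob(\norm{\sum\Delta_L}\ge a)\le2\exp(-a^2/(2\sum R_L^2))$. So the sum has $L^q$ norm $\ls(q\sum R_L^2)^{1/2}$.

\emph{Kolmogorov's chaining bound.} Let $Z$ be a continuous process on $[0,1]$ with values in a Banach space, and let $q\ge4$. If $\norm{Z(a)-Z(b)}_{L^q}\le R|a-b|^{1/2}$, then $\sup_a\norm{Z(a)-Z(0)}$ has $L^q$ norm at most $CR$, with $C$ absolute.

\subsection{Estimates in mean}
We first compare the random flow with the constant coefficient flow.

\begin{proposition}\label{flow}
For all deterministic $f\in\ell^2$, $T>0$ and $q\ge1$,
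\[
\Big\|\sup_{|t|\le T}\norm{U(t)f-U^0(t)f}\Big\|_{L^q}\ls\sqrt{qT}\,\norm{Df}.
\]
\end{proposition}

\begin{proof}
Put $\eta=1/T$ and $\psi=Df$. We begin with the averaged bound
\begin{equation}\label{avg}
\Big\|\Big(\frac1T\int_0^T\norm{U(t)f-U^0(t)f}^2dt\Big)^{1/2}\Big\|_{L^q}\ls\sqrt{qT}\,\norm\psi .
\end{equation}
For bounded $T$ it follows from $\norm{U(t)f-f}\ls|t|\norm\psi$, so let $T$ be large. The Laplace transform of $U(t)f$ is $(f+G\psi)/s$. By Plancherel's theorem the time average is $\ls\eta\int\norm{(G-G^0)\psi/s}^2d\la$. Since $\int\norm{G\psi}^2d\la\ls T\norm\psi^2$ in any medium, the range $|\la|>\eta^{1/2}$ contributes $O(T\norm\psi^2)$.

It remains to show that $(G-G^0)\psi/s$ has $L^q$ norm $\ls\sqrt q\,T\norm\psi$ in the Hilbert space $L^2(\{|\la|\le\eta^{1/2}\};\ell^2)$. As $L\to\pm\infty$, $G_L$ converges strongly to $G$ and $G^0$. So \eqref{rank one} gives
\begin{equation}\label{two sums}
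\frac{(G-G^0)\psi}s=-\sum_Ly_La_L\,G_Le_L+\sum_L\frac{y_LY_L}{1+Y_L}a_L\,G_Le_L,\qquad a_L:=(G_L\psi)(L).
\end{equation}
We claim that in every medium
\begin{equation}\label{flux}
\int_{|\la|\le\eta^{1/2}}|a_L|^2d\la\ls R_L^2:=\sum_nw_L(n)|\psi(n)|^2 .
\end{equation}
If $\psi$ is supported in $n\le L$, then $|a_L|^2\ls\eta\sum w_L|G_L\psi|^2$ by \eqref{outgoing}, and Lemma \ref{basic}(d) applies. If $\psi$ is supported in $n>L$, then $a_L=g_L\sum_lz^{l-L}\psi(l)=(1+\rho_L)(G^0\psi)(L)$, and the mirror image of the same argument applies to $G^0$. Splitting $\psi$ proves \eqref{flux}. Note that $\sum R_L^2\ls T\norm\psi^2$.

Since $\norm{G_Le_L}^2\ls T$, the first sum in \eqref{two sums} consists of martingale differences of norm $\ls T^{1/2}R_L$. Pinelis' inequality gives the required bound for it. For any numbers $b_L$, Cauchy--Schwarz and Lemma \ref{basic}(d) give
\[
\Big\|\sum_Lb_LG_Le_L\Big\|^2\le\sum_n\Big(\sum_Lw_L(n)\Big)\sum_L|b_L|^2\frac{|G_L(n,L)|^2}{w_L(n)}\ls T^2\sum_L|b_L|^2 .
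\]
As $|Y_L|^2\ls1/T$, the second sum in \eqref{two sums} has squared norm $\ls T\sum R_L^2\ls T^2\norm\psi^2$. This proves \eqref{avg}.

Now let $Z(t):=U(-t)U^0(t)f$. For $f_0=U^0(t_0)f$ we have $\norm{Df_0}=\norm\psi$ and
\[
\norm{Z(t)-Z(t_0)}_\mu=\norm{U(t-t_0)f_0-U^0(t-t_0)f_0}_\mu .
\]
Given $t_0<t_1$, compare both $Z(t_0)$ and $Z(t_1)$ with $Z(t)$, and average over $t\in[t_1,2t_1-t_0]$. By \eqref{avg}, $\norm{Z(t_1)-Z(t_0)}_{L^q}\ls\sqrt{q(t_1-t_0)}\norm\psi$. Chaining finishes the proof.
\end{proof}

For longer times we need to exploit the rotation of $\rho_L$. Given an adapted sequence $F_L$, call a sequence \emph{negligible for $F$} if it has the form
\begin{equation}\label{negl}
\Theta_{L+1}-\Theta_L+\Delta(\nu|F_L|)+O(|s|\nu|F_L|)\qquad\text{with }|\Theta_L|\ls|s||F_L|.
\end{equation}

\begin{lemma}\label{osc}
Suppose $F_{L+1}=(-z^2)^\kappa F_L+\Delta(|s||F_L|)+O(\nu|F_L|)$, where $\kappa\in\{0,1\}$. Let $q\ge0$ be an integer with $1\le\kappa+q\le2$, and let $a_L$ be deterministic, bounded and $2$-periodic. Then $s^2a_LF_L\rho_L^q$ is negligible for $F$.
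\end{lemma}

\begin{proof}
Put $\zeta=(-z^2)^{\kappa+q}$, so that $|1-\zeta^2|\gtrsim|s|$. By \eqref{rec},
\[
F_{L+1}\rho_{L+1}^q=\zeta F_L\rho_L^q+\Delta(|s||F_L|)+O(\nu|F_L|).
\]
The sequence
\begin{equation}\label{cobound}
b_L:=-\frac{a_L+\zeta a_{L+1}}{1-\zeta^2}\qquad\text{satisfies}\qquad\zeta b_{L+1}-b_L=a_L,\quad|b_L|\ls1/|s|.
\end{equation}
Take $\Theta_L=s^2b_LF_L\rho_L^q$.
\end{proof}

In the next lemma the medium is arbitrary and fixed to the left of a site $L_0\ge n$, and is our random medium from $L_0$ on. The point is that the term with $\Gamma_L$ carries no factor $1/K$.

\begin{lemma}\label{frac}
Let $K\ge2$, $\theta=1-1/K$ and $|s|\le2s_0/K$. Put $Q_L:=|\tau_L|^{2\theta}(|s|^2\Gamma_L+|s|^2/K+\eta)$. Then, uniformly in $K$ and in $L_1\ge L_0$,
\begin{equation}\label{frac1}
\E\Big[\sum_{L\ge L_1}Q_L\,\Big|\,\F_{L_1}\Big]\ls|\tau_{L_1}|^{2\theta}.
\end{equation}
Moreover, for $|s|\le s_0$ and $L\ge L_0$,
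\begin{equation}\label{frac2}
\E|\tau_L|\ls|s|^{-2}|\tau_{L_0}|\,e^{-c_0|s|^2(L-L_0)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_L=|\tau_L|^{2\theta}$. By \eqref{rec},
\[
F_{L+1}=|z|^{2\theta}F_L\big(1-2\theta\re Y_L+\theta^2|Y_L|^2+\theta(\theta+1)\re(Y_L^2)+O(|s|^3)\big).
\]
Since $\re(\beta^2)=-|\beta|^2+O(\eta^2)$, the two quadratic terms have conditional mean
\[
-\sigma_L^2|\beta|^2\big[\theta^2(1-|\rho_L|^2)+\theta(1-\theta)\big]+\re\big[s^2(a_L\rho_L+a_L'\rho_L^2)\big]+O(\eta^2),
\]
with $a_L,a_L'$ deterministic, bounded and $2$-periodic. We have $|z|^{2\theta}\le1-c_0\eta$ and $1-|\rho_L|^2\ge\Gamma_L-C\eta$. So Lemma \ref{osc} gives
\[
\E[F_{L+1}-\re\Theta_{L+1}\,|\,\F_L]\le F_L-\re\Theta_L-c_0\sigma_L^2Q_L+C|s|\nu F_L,\qquad|\Theta_L|\le F_L/2 .
\]
Sum this over $L_1\le L<L_2$. By \eqref{rec} and \eqref{rec2}, $Q_{L+1}\ls Q_L$. Also, one of any two consecutive $\sigma_L^2$ is at least $4\gamma$. Thus $\sum Q_L\ls F_{L_1}+\sum\sigma_L^2Q_L$. Finally $|s|\nu F_L\le2s_0Q_L$, so the last term can be absorbed when $s_0$ is small. Letting $L_2\to\infty$ proves \eqref{frac1}.

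For $K=2$, \eqref{frac1} says that $S_L:=\sum_{l\ge L}\E|\tau_l|$ satisfies $S_L\ls|s|^{-2}\E|\tau_L|=|s|^{-2}(S_L-S_{L+1})$. This implies \eqref{frac2}.
\end{proof}

The last estimate of this subsection is a form of localization. It is used only for the lower bound in Theorem \ref{heat sharp}.

\begin{lemma}\label{loc}
If $|s|$ is small and $\log(1/\eta)\le|s|^{-3/2}$, then $\eta\,\E|G(n',n)|^2\ls|s|^{-2}e^{-c_0|s|^2|n-n'|}$.
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{wegner}
\E[\re G(n,n)\,|\,\F_n]\ls|g_n|.
\end{equation}
Condition on $\F_n$ and let $P_L=G_L(n,L)G_L(L,n)$. Put
\[
L_2:=n+\lfloor|s|^{-15/4}\rfloor,\qquad R:=\max_{n\le L\le L_2}\E\re G_L(n,n),\qquad R':=(L_2-n)R .
\]
By Lemma \ref{sweep}(a), $\E|P_L|\ls R$. Let $S_q$ be the supremum of $|\sum_{n\le L<L'}a_L\E[P_L\rho_L^q]|$ over $L'\le L_2$ and deterministic $2$-periodic $a$ with $|a_L|\le1$. Then $S_q\ls R'$ for $q\le6$. By \eqref{rec},
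\[
\E[P_{L+1}\rho_{L+1}^q\,|\,\F_L]=(-z^2)^{q+1}P_L\big(\rho_L^q+\beta^2\sigma_L^2\pi_q(\rho_L)+O(|s|^3)\big),
\]
where $\pi_q$ is a fixed polynomial of degree at most $q+2$. Summation by parts with \eqref{cobound} and $\zeta=(-z^2)^{q+1}$ gives
\[
S_q\ls R/|s|+|s|\max_{q'\le q+2}S_{q'}+|s|^2R'\qquad(q\le4).
\]
Using this twice, $S_q\ls R/|s|+|s|^2R'$ for $q\le2$. Now insert $(1+Y_L)^{-1}=1-Y_L+Y_L^2+O(|s|^3)$ in \eqref{rank one}. For $n\le L'\le L_2$ we get
\[
|\E G_{L'}(n,n)-g_n|\ls|s|^2\max_{q\le2}S_q+|s|^4R'\ls|s|^{1/4}R .
\]
Hence $R\le2|g_n|$. By Lemma \ref{sweep}(d) and \eqref{frac2},
\[
\E|G(n,n)-G_{L_2}(n,n)|\ls\eta^{-3/2}|s|^{-2}\exp(-c_0|s|^{-7/4})|g_n|\ls|g_n|.
\]
This proves \eqref{wegner}.

By reflection we may assume $n'\le n$. Lemma \ref{basic}(b) gives $\eta|G(n',n)||G(n,n)|\ls\re G(n,n)$. With Lemma \ref{sweep}(d) it follows that
\[
\eta|G(n',n)|^2\ls\frac{|G_n(n',n)|}{|g_n|}\re G(n,n).
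\]
The fraction is $\F_n$-measurable. Apply \eqref{wegner}, and then \eqref{frac2} with $L_0=n'$.
\end{proof}

\subsection{Estimates with overwhelming probability}\label{wop}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\ep^q)$ for every $q$. Fix $\alpha\in(0,1)$ and $0<\delta<(1-\alpha)/10$, let $\ep$ be small, and set
\[
K:=\ep^{-\alpha},\qquad\Lambda:=\ep^{1-\delta},\qquad J\asymp\ep^\delta\Lambda^{-2},\qquad N\asymp\ep^{-8}.
\]
Here $J$ is a power of two and $N$ is a multiple of $J$. We will work with frequencies $|\la|\le\Lambda$, blocks of $J$ sites and times up to $e^K$. Note that $K\Lambda\to0$. A family $(c_i)_{0\le i\le J}$ is \emph{$W$-regular} if
\[
|c_i|\ls W\qquad\text{and}\qquad|c_i-c_{i'}|\ls W(|i-i'|/J)^{1/2}.
\]
The product of a $W$-regular family and a $W'$-regular family is $WW'$-regular.

\begin{lemma}\label{good}
The following hold w.o.p., simultaneously for all media $1+y1_{\mathcal I}$, where $\mathcal I\subset\Z$ is a finite or infinite interval.

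(a) Let $|L|\le4N$, $0<\eta\le2/J$ and $|\la|\le2\Lambda$. Then $V(L,i)=I+O(\ep^{\delta/4})$ for $i\le J$. The families $V(L,i)$, $J^{-1}\partial_sV(L,i)$ and $\Lambda(\chi(L+i)-\chi(L))$ are $1$-regular.

(b) Let $|n|\le3N$ and $\eta\le1/J$. Then $J\int_I\re G(n,n)\,d\la\ls1$ for every interval $I\subset[-2\Lambda,2\Lambda]$ of length $1/J$.
\end{lemma}

\begin{proof}
(a) Consider first the full medium. On the rectangle $|\re s|\le4/J$, $|\im s|\le4\Lambda$ we have $\norm{M^{\pm i}}\ls1$ for $i\le J$. There $V(L,i)$ is a martingale in $i$, with increments $\beta y_{L+i}M^{-i}M'M^iV(L,i)$. Since $\Lambda^2J\ls\ep^\delta$, the inequalities of Burkholder and Gr\"onwall give
\[
\norm{V(L,i)-I}_{L^q}\le C_q\ep^{\delta/2}(i/J)^{1/2}.
\]
As $V$ is analytic in $s$, the supremum of $\norm{V-I}^q$ over $|\re s|\le3/J$, $|\im s|\le3\Lambda$ is at most $J^2$ times its integral over the larger rectangle. Markov's inequality with $q$ large shows that w.o.p.
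\[
\norm{V(L,i)-I}\le\ep^{\delta/4}(i/J)^{1/2}
\]
on the smaller rectangle, for all $|L|\le5N$ and $i\le J$. Each matrix $V$ of a truncated medium is one of these conjugated by some $M^{i'}$ with $i'\le J$, so it obeys the same bound up to a constant. Regularity follows from
\[
V(L,i')-V(L,i)=M^{-i}\big(V(L+i,i'-i)-I\big)M^iV(L,i)\qquad(i\le i')
\]
and Cauchy's estimate for the derivative. For $\chi$, use Azuma's inequality.

(b) Suppose first that $\re s\in[1/J,2/J]$. By (a) and \eqref{block}, $|G_n(l,n)|\asymp|g_l|$ for $n-J\le l<n$. By \eqref{rec2}, $|g_l|+|g_{l+1}|\gtrsim1$. Hence $\Gamma_n\gtrsim1$. Lemmas \ref{basic}(b) and \ref{sweep}(d) give $\re G(n,n)\ge|G(n,n)|^2\Gamma_n/|g_n|^2$, and so $|G(n,n)|\ls1$.

Now let $\eta\le1/J$ and $\la_0\in I$. The value of the positive harmonic function $\re G(n,n)$ at $\eta+1/J+\ii\la_0$ is the Poisson integral of its values on $\re s=\eta$. The Poisson kernel is $\gtrsim J$ on $I$, which proves (b).
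\end{proof}

We also need a deterministic inequality. It combines Gallagher's proof of the large sieve \cite{Ga} with the dyadic decomposition of Rademacher and Menshov.

\begin{lemma}\label{sieve}
Partition $[-1,1]$ into intervals $I$ of length $1/J$. If $(c_i(\la))$ is $W(\la)$-regular for each $\la$, then
\[
\sum_{0\le i<J}\Big|\int_{-1}^1c_i(\la)e^{-\ii\la i}d\la\Big|^2\ls(\log J)^2\,\Sigma,\qquad\text{where }\Sigma:=J\sum_I\Big(\int_IW\Big)^2\le\int W^2 .
\]
\end{lemma}

\begin{proof}
We pair the integrals with a unit vector $(b_i)$. For a set $Q$ of indices, let $b_Q(\la):=\sum_{i\in Q}b_ie^{-\ii\la i}$. We have $\sup_I|b_Q|^2\ls\int_I(J|b_Q|^2+J^{-1}|b_Q'|^2)$, so Parseval's identity gives $\sum_I\sup_I|b_Q|^2\ls J\norm b_{\ell^2(Q)}^2$.

Put $[i]_l:=2^l\lfloor i/2^l\rfloor$ and write $c_i=c_0+\sum_{0\le l<\log_2J}(c_{[i]_l}-c_{[i]_{l+1}})$. The $l$th term is $\ls W(2^l/J)^{1/2}$, and it does not depend on $i$ within each of the $J/2^l$ dyadic intervals $Q$ of length $2^l$. By Cauchy--Schwarz its contribution to the pairing is
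\[
\ls(2^l/J)^{1/2}\Sigma^{1/2}\sum_Q\norm b_{\ell^2(Q)}\le\Sigma^{1/2}.
\]
The term $c_0$ is handled in the same way. Now sum over $l$.
\end{proof}

Fix a smooth even function $h_1$ which is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Let $h_R(\la):=h_1(\la/R)$ and $h:=h_\Lambda$. For $|t|\le e^K$, let $T$ be the least of $J,2J,4J,\dots$ with $T\ge|t|$, and put $\eta=1/T$. Define
\[
\cG(n,n',t):=\frac1{2\pi}\int hG(n,n')e^{st}d\la,\qquad\phi_d(t):=\frac1{2\pi}\int he^{-\gamma\la^2d/2}e^{\ii\la t}d\la .
\]
The next proposition is our central estimate.

\begin{proposition}\label{kernel}
W.o.p., for all $n\le n'$ with $\min(|n|,|n'|)\le N$ and all $|t|\le e^K$,
\[
\cG(n,n',t)=\tfrac12\phi_{n'-n}\big(t+x(n)-x(n')\big)+O(\cE),\qquad\cE:=\ep^{-2\delta}K^{1/2}\Lambda^{3/2}.
\]
\end{proposition}

\begin{proof}
We insert the coefficients first on $[n,n')$, then to the right, and then to the left. All integrals are over $|\la|\le\Lambda$, where $\nu\ls1/J$. We work on the event of Lemma \ref{good} and its mirror image.

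\emph{Step 1: distant sites.} Let $n\le L_0$ and $L=L_0+N$. If $|\la|\ge\ep^3$ then $N|s|^2\gtrsim\ep^{-2}$, while $\log T\ls K$. So \eqref{frac2} and Markov's inequality show that w.o.p.
\[
T^{3/2}\int_{|\la|\ge\ep^3}|\tau_L|\,d\la\le\ep^2 .
\]
The range $|\la|\le\ep^3$ contributes $O(\ep^3K)$ to $\cG$ in any medium, by Lemma \ref{basic}(c). Lemma \ref{sweep}(d) and \eqref{outgoing} now have two consequences. Replacing $G$ by $G_{L_0+N}$ changes $\cG(n,n',t)$ by $O(\ep^2)$. Also, taking $L_0=n$, we have $\cG(n,n',t)=O(\ep^2)$ for all $n'\ge n+N$ at once.

Since $|\phi_d|\ls(1+d)^{-1/2}$, the second fact and its mirror image settle the case $n'-n\ge N$. Only polynomially many triples $(n,n',T)$ remain, and we fix one with $|n|,|n'|\le2N$.

\emph{Step 2: how the martingales are bounded.} Below we meet martingales which depend on a time parameter. Suppose that their differences have predictable bounds $R_L$ and that w.o.p., for all values of the parameter,
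\begin{equation}\label{budget}
\sum_LR_L^2\ls\ep^{-3\delta}\Lambda^3\asymp\ep^{-2\delta}\Lambda/J .
\end{equation}
By Azuma's inequality, the probability that \eqref{budget} holds and one such martingale exceeds $\cE$ is at most $4\exp(-c_0\ep^{-\delta}K)$. So w.o.p.\ all of them are $O(\cE)$ at $O(e^K)$ integer times. Integer times suffice, because by Lemma \ref{basic}(c) the integrals being estimated have time derivatives $O(K\Lambda^2)=O(\cE)$.

Suppose next that
\begin{equation}\label{F bounds}
\sup_L\int|F_L|\,d\la\ls\Lambda\qquad\text{and}\qquad\sum_L\int\nu|F_L|\,d\la\ls\ep^{-\delta}K\Lambda .
\end{equation}
Integrate \eqref{negl} against a bounded deterministic function of $\la$ and sum over $L$. The result is $O(\ep^{-\delta}K\Lambda^2)$ plus a martingale with $\sum R_L^2\ls(\Lambda/J)\ep^{-\delta}K\Lambda$. Since $K\Lambda\le1$, terms which are negligible for $F$ contribute $O(\cE)$.

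\emph{Step 3: the sites in $[n,n')$.} Take the medium to be $1$ to the left of $n$. For $n\le L\le n'$ put
\[
F_L:=z^{n'-L}\exp\Big(-\frac{\la^2}8\sum_{L\le l<n'}\sigma_l^2+\frac{\ii\la}2(\chi(L)-\chi(n))\Big)\tau_L .
\]
The mirror image of Lemma \ref{sweep}(a) gives $|\tau_L|^2\ls\re g_L\le2$. Hence $|F_L|\ls e^{-c_0\nu(n'-L)}$, and \eqref{F bounds} holds. The ratio $F_{L+1}/F_L$ is exactly \eqref{taylor}. By Lemma \ref{osc},
\[
F_{L+1}-F_L=-y_L\beta\rho_LF_L+\text{terms negligible for }F .
\]
Cut $[n,n')$ into blocks of length $J$. On the block starting at $L$, \eqref{block} and Lemma \ref{good}(a) give
\[
h\beta\rho_{L+i}F_{L+i}=(-1)^ie^{-\ii\la i}c_i\qquad\text{with }(c_i)\text{ being }|sF_L|\text{-regular}.
\]
Here we used $z^2e^{\ii\la}=1+O(1/J)$. If the last block is short, continue $c_i$ as a constant. By Lemma \ref{sieve}, for every real $t'$,
\[
\sum_{n\le L<n'}\Big|\int h\beta\rho_LF_Le^{\ii\la t'}d\la\Big|^2\ls(\log J)^2\int|s|^2\Big(1+\frac1{\nu J}\Big)d\la\ls(\log J)^2\frac\Lambda J .
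\]
By Step 2, w.o.p.\ $\int h(F_{n'}-F_n)e^{\ii\la t'}d\la=O(\cE)$ for all $|t'|\le2e^K$.

Put $d=n'-n$ and $X=\chi(n')-\chi(n)$, and choose $t'=t-X/2$. Then $F_{n'}e^{\ii\la t'}=G_{n'}(n,n')e^{\ii\la t}$. Since $\tau_n=1/(z+1/z)$,
\[
F_n=\tfrac12e^{-sd/2-\gamma\la^2d/2}+O\big((|s|^2+|s|^3d)e^{-c_0\nu d}\big),
\]
and this error is $O(|s|)$. So in the medium $1+y1_{[n,n')}$ we have
\[
\cG(n,n',t)=\tfrac12e^{\eta(t-d/2)}\phi_d\big(t-\tfrac{d+X}2\big)+O(\cE).
\]
An integration by parts gives $\sup_t|t\phi_d(t)|\ls1$. As $\eta t\le1$, deleting the exponential factor costs $O(\eta+\eta|X|(1+d)^{-1/2})$. W.o.p.\ this is $O(\ep^{-\delta}/J)=O(\cE)$. Since $(d+X)/2=x(n')-x(n)$, we have obtained the main term.

\emph{Step 4: the other sites.} Let $L_0=n'$. We show that inserting the coefficients on $[L_0,\infty)$ changes $\cG$ by $O(\cE)$. By Step 1 we need only treat $L_0\le L<L_0+N$. By \eqref{rank one}, \eqref{rec} and Lemma \ref{osc},
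\begin{equation}\label{outer}
\begin{split}
(G_{L+1}-G_L)(n,n')&=-sy_LP_L+s\beta y_L^2(1+\rho_L)P_L+O(|s|^3|P_L|)\\
&=-sy_LP_L+\text{terms negligible for }P .
\end{split}
\end{equation}
Write $\Upsilon_L:=|\tau_L|^2+|\tau'_L|^2$ and $\Omega_L:=\re G_L(n,n)+\re G_L(n',n')$. Then $|P_L|\le\Upsilon_L\ls\Omega_L\ls T$, and $\int\Upsilon_L\,d\la\ls\Lambda$ by Lemma \ref{basic}(c). Because $|\tau_L|^{2\theta}\le1+\Upsilon_L$, \eqref{frac1} gives
\[
\E\Big[\sum_{L\ge L_1}\int Q_L\,d\la\,\Big|\,\F_{L_1}\Big]\le C\Lambda\qquad\text{for all }L_1\ge L_0 .
\]
Expand the $q$th power of $\sum_{L\ge L_0}\int Q_L\,d\la$, order the indices and condition successively. This shows that its mean is at most $q!(C\Lambda)^q$. Also $|\tau_L|^2\ls|\tau_L|^{2\theta}$, since $T^{1/K}\ls1$. The same applies to $\tau_L'$. Hence w.o.p.
\begin{equation}\label{total}
\sum_{L\ge L_0}\int\Upsilon_L\big(|s|^2\Gamma_L+|s|^2/K+\eta\big)d\la\le\ep^{-\delta}\Lambda .
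\end{equation}
In particular $P$ satisfies \eqref{F bounds}. It remains to prove \eqref{budget} for $R_L=|\int hsP_Le^{st}d\la|$.

Consider a block starting at $L$. By \eqref{block} and Lemma \ref{good}(a),
\[
P_{L+i}/P_L=(-1)^ie^{-\ii\la i}c_i\qquad\text{and}\qquad\partial_\la(P_{L+i}/P_L)=(-1)^ie^{-\ii\la i}c_i',
\]
where $(c_i)$ is $1$-regular and $(c_i')$ is $(J+|\partial_s\rho_L|)$-regular. If $T>J$ then $|t|\ge T/2$. In this case we integrate by parts once in $\la$, which gains a factor $1/|t|\le2\eta$. Then $R_{L+i}$ has the form in Lemma \ref{sieve}, with
\[
W=\eta|P_L|+|s|\eta|\partial_sP_L|+|s||P_L|\big(\eta J+\eta|\partial_s\rho_L|\big)\qquad\text{for }|\la|\le\Lambda
\]
and $W=0$ elsewhere. Lemma \ref{sweep}(c) and the inequality $(|s|\eta J)^2\ls\eta$ give
\begin{equation}\label{W}
W^2\ls\Omega_L\Upsilon_L\big(|s|^2\Gamma_L+\eta\big).
\end{equation}
If $T=J$ we do not integrate by parts. Then $W=|sP_L|$, and \eqref{W} still holds because $|s|^2\ls\eta$. In both cases Lemma \ref{sieve}, Cauchy--Schwarz on each interval $I$, and Lemma \ref{good}(b) yield
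\[
\sum_{0\le i<J}R_{L+i}^2\ls(\log J)^2\int\Upsilon_L\big(|s|^2\Gamma_L+\eta\big)d\la .
\]
By \eqref{block} and \eqref{rec2}, $\Upsilon_L\ls\Upsilon_{L+i}$ and $\Gamma_L\ls\Gamma_{L+i}$ for $i<J$. So the last integral may be replaced by its average over the block. Summing over blocks and using \eqref{total}, we get $\sum R_L^2\ls(\log J)^2\ep^{-\delta}\Lambda/J$. This implies \eqref{budget}.

We have now reached the medium $1+y1_{[n,\infty)}$. Step 4 used nothing about the medium to the left of $L_0$ except Lemma \ref{good}. Its mirror image therefore inserts the coefficients on $(-\infty,n)$ at a further cost of $O(\cE)$.
\end{proof}

\section{Error estimates}\label{errors}
\subsection{The wave equation}
As in \cite{MW1}, let $H^2_{sr}$ be the space of $F$ with $(1+|X|)^{1/2}F^{(i)}\in L^2(\R)$ for $i\le2$. It contains the space $H^3_{LIL}$ used there for the almost sure estimate.

\begin{theorem}\label{wave thm}
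(a) If $\Phi,\Psi\in H^1(\R)$, then $\norm{E_\ep(T)}_{L^q}\ls\sqrt{q\ep T}$ for all $\ep\in(0,1)$ and all $T,q\ge1$.

(b) If $\Phi,\Psi\in H^2_{sr}$, then almost surely
\[
E_\ep(T)\le C_\omega\sqrt{\ep T\log\log T}\qquad\text{for all }\ep\in(0,1/4)\text{ and all }T\ge1/\ep .
\]
\end{theorem}

\begin{proof}
For any $F\in H^1(\R)$ and $a,b\in\R$, Cauchy--Schwarz gives
\begin{equation}\label{sample}
\sum_j|F(j+b+a)-F(j+b)|^2\ls(1+a^2)\int|F'|^2 .
\end{equation}
In particular $\norm{Df_\ep}\ls\ep^{1/2}$. Mollify $A(\ep\cdot)$ and $B(\ep\cdot)$ at scale $\sqrt T$, and use the results in \eqref{wave} to define $v_1$. By \eqref{sample}, $\norm{v-v_1}\ls\sqrt{\ep T}$ at all times. By Taylor's formula, $\norm{\dot v_1-Dv_1}$ is bounded by the $L^2(\R)$ norms of the second derivatives of the mollified profiles, which are $O(\sqrt{\ep/T})$. Duhamel's formula gives
\[
\sup_{|t|\le T}\norm{U^0(t)f_\ep-v(t)}\ls\sqrt{\ep T}.
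\]
Together with Proposition \ref{flow} this proves (a).

For $F\in H^2_{sr}$ and $a\in(1,2]$ we have $\int|F'(X)-aF'(aX)|^2dX\ls a-1$. To see this, use the weight on $F'$ where $|X|>1/(a-1)$, and differentiate in $a$ elsewhere. So \eqref{sample} gives $\norm{D(f_\ep-f_{a\ep})}\ls\ep^{1/2}(a-1)^{1/2}$. Apply Proposition \ref{flow} to these differences and use chaining in $\ep$. We find that
\[
\Big\|\sup_{2^{-i-1}\le\ep\le2^{-i}}E_\ep(2^l)\Big\|_{L^q}\le C\sqrt{q2^{l-i}}\qquad(q\ge4).
\]
Take $q=4\log(l+3)$. By Markov's inequality, the supremum exceeds $eC\sqrt{q2^{l-i}}$ with probability at most $(l+3)^{-4}$. This is summable over $0\le i\le l$, so the Borel--Cantelli lemma gives (b).
\end{proof}

For nonzero data and small $\ep$ we have $\norm{u(t)}\asymp\ep^{-1/2}$. Thus $\ep^{1/2}E_\ep$ measures the relative error, and we obtain the following.

\begin{corollary}\label{relative}
For data as in (a), $\ep^{1/2}E_\ep(T_\ep)\to0$ in mean whenever $T_\ep=o(\ep^{-2})$. For data as in (b), $\ep^{1/2}E_\ep(T_\ep)\to0$ almost surely whenever $T_\ep=o(\ep^{-2}/\log\log(1/\ep))$.
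\end{corollary}

\subsection{The heat equation}
\begin{theorem}\label{heat thm}
Let $\Phi,\Psi$ be Schwartz functions, $\alpha\in(0,1)$ and $\delta>0$. Almost surely,
\[
\tilde E_\ep\big(\exp(\ep^{-\alpha})\big)\le C_\omega\,\ep^{(1-\alpha)/2-\delta}\qquad\text{for all }\ep\in(0,1).
\]
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small, and we use the notation of Section \ref{wop}. By Lemma \ref{basic}(a), $u$ and $\tilde u$ are uniformly bounded. Moreover
\begin{equation}\label{lip}
\sup_t\norm{\partial_\ep(u-\tilde u)}_\infty\ls\ep^{-3/2}.
\end{equation}
Indeed $\norm{\partial_\ep f_\ep}\ls\ep^{-3/2}$, and $\A(\ep X,\ep^2t)$ is obtained from $A(\ep X)$ by a heat flow which does not depend on $\ep$. The points $\ep_i=i^{-1/2}$ have spacing $O(\ep_i^3)$. By the Borel--Cantelli lemma along this sequence, and since $\delta$ is arbitrary, it is enough to show that $\tilde E_\ep(e^K)\ls\ep^{(1-\alpha)/2-4\delta}$ w.o.p. Write $f=f_\ep$.

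\emph{Step 1: high frequencies.} Let $R\ge\Lambda$. For $q$ large, $\norm{f-h_R(H^0)f}\ls R^{-q}\norm{D^qf}\ls(\ep/R)^{1/2}$. The operator $h_R(H)$ is the integral of $U(t)$ against the inverse Fourier transform of $h_R$. So by Proposition \ref{flow}, $\norm{h_R(H)f-h_R(H^0)f}$ has $L^q$ norm $\ls(q\ep/R)^{1/2}$. Thus w.o.p.
\[
\norm{f-h_R(H)f}\le\ep^{-\delta}(\ep/R)^{1/2}\qquad\text{for }R=\Lambda,2\Lambda,4\Lambda,\dots .
\]
The left side vanishes for all but $O(\log(1/\ep))$ of these $R$. Lemma \ref{basic}(a) now gives $\norm{(h_{2R}-h_R)(H)u(t)}_\infty\ls\ep^{1/2-\delta}$. Summing over $R$, we get $\norm{u(t)-h(H)u(t)}_\infty\ls\ep^{1/2-2\delta}$ for all $t$.

\emph{Step 2: low frequencies.} We have $h(H)u(t)=\int_\R\phi_0(t-t')u(t')dt'$. The Laplace transform of $u$ is $G\mu f$, and conjugation by $(-1)^n$ reverses time. Therefore
\begin{align*}
\sum_{n'}\cG(n,n',t)\mu(n')f(n')&=\int_0^\infty\phi_0(t-t')e^{\eta(t-t')}u(n,t')dt',\\
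\sum_{n'}(-1)^{n-n'}\cG(n,n',-t)\mu(n')f(n')&=\int_{-\infty}^0\phi_0(t-t')e^{-\eta(t-t')}u(n,t')dt' .
\end{align*}
Both exponents are at most $1$. Deleting the exponentials therefore costs $O(\eta\int|t\phi_0|)=O(1/(J\Lambda))=O(\ep^{1-2\delta})$. Since $|\cG|\ls K\Lambda\le1$ and the data decay rapidly, we may restrict the sums to $|n'|\le\ep^{-1-\delta}$.

Now apply Proposition \ref{kernel}, using the symmetry of $G$ when $n>n'$ and the evenness of $\phi_d$. Up to an error $O(\cE\norm f_1)=O(\ep^{(1-\alpha)/2-4\delta})$, we find that $u(n,t)$ equals
\begin{equation}\label{sum}
\frac12\sum_{|n'|\le\ep^{-1-\delta}}\mu(n')f(n')\Big[\phi_{|n-n'|}\big(x(n)+t-x(n')\big)+(-1)^{n-n'}\phi_{|n-n'|}\big(x(n)-t-x(n')\big)\Big].
\end{equation}

\emph{Step 3: averaging over the initial site.} We have $|\phi_d|\ls\Lambda$, $|\phi_d'|\ls\Lambda^2$ and $|\partial_d\phi_d|\ls\Lambda^3$. W.o.p., the sums of $y$ over the even sites, and over the odd sites, of any interval in $|n'|\le\ep^{-1-\delta}$ are at most $\ep^{-1/2-\delta}$ in modulus.

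In \eqref{sum}, replacing $|n-n'|$ by $|n|$ in the subscripts costs $O(\Lambda^3\ep^{-2-\delta})$. Replacing $x(n')$ by $n'/2$ costs $O(\Lambda^2\ep^{-3/2-\delta})$. After these changes, the coefficient of $\mu(n')$ has total variation $O(\Lambda^2/\ep)$ on each parity class. By summation by parts, replacing $\mu(n')$ by $1$ also costs $O(\Lambda^2\ep^{-3/2-\delta})$. Replacing the sum over each class by an integral in $X=n'/2$ costs $O(\Lambda^2/\ep)$. Up to $O(\ep^{1/2-3\delta})$ we are left with
\[
\int B(\ep X)\phi_{|n|}(x(n)+t-X)\,dX-(-1)^n\int A(\ep X)\phi_{|n|}(x(n)-t-X)\,dX .
\]
The Fourier transforms of $A$ and $B$ decay rapidly, so deleting $h$ from $\phi_{|n|}$ costs $O(\ep)$. The result is \eqref{heat} with $\ep^2|n|/2$ in place of $\ep^2|t|$.

\emph{Step 4: from distance to time.} Let $R=\ep^{-2}+|n|/2+|t|$. By Azuma's inequality, w.o.p.\ $|\chi(n)|\le\ep^{1/2}(\ep^{-2}+|n|/2)$ for all $n$. We have $|\partial_S\A|\ls1/(1+S)$ and $|\A|\ls1/(1+|X|)$, and likewise for $\B$.

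If $\big||n|/2-|t|\big|\le\ep^{1/2}R$, then $1+S\gtrsim\ep^2R$ for $S$ between $\ep^2|n|/2$ and $\ep^2|t|$. Exchanging these two values then costs $O(\ep^{1/2})$. Otherwise $\ep|x(n)\pm t|\ge\ep^{-1/2}/2$, and both expressions are $O(\ep^{1/2})$.
\end{proof}

\begin{remark}
At time $t=S/\ep^2$ the right-moving profile in \eqref{heat} is shifted by about $\ep\chi(2\lfloor t\rfloor)/2$. This shift converges in law to a centered Gaussian of variance $2\gamma S$. So a random walk like those in \cite{MW1} is visible in the solution itself, as the position of the pulse.
\end{remark}

\section{Sharpness}\label{sharp}
\subsection{The wave equation}
\begin{theorem}\label{wave sharp}
Let $\Phi,\Psi\in C_c^\infty(\R)$ be not both zero, and let $T_0>0$. Let $T_\ep=T_0\ep^{-b}$ with $1\le b<2$, or let $T_\ep=T_0\ep^{-2}/\log\log(1/\ep)$. Almost surely,
\[
0<\limsup_{\ep\to0^+}\frac{E_\ep(T_\ep)}{\sqrt{\ep T_\ep\log\log T_\ep}}<\infty .
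\]
In the last case, therefore, the relative error almost surely does not tend to zero.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{wave thm}. For the lower bound, first exclude $b=1$. We assume $A\ne0$, as the case $B\ne0$ is symmetric. By the law of the iterated logarithm there are arbitrarily large integers $t$ with $|\chi(2t)|\asymp\sqrt{t\log\log t}$. Choose $\ep$ with $T_\ep=t$ and put $a=\ep\chi(2t)/2$. Then $a$ is bounded, $\ep^2t=o(|a|)$, and $\ep^{1/2-\delta}=o(|a|)$ for small $\delta$.

Fix a large $R$ and let $|j-t|\le R/\ep$. Azuma's inequality and the Borel--Cantelli lemma show that, for large $t$,
\[
\ep(x(2j)-t)=\ep(j-t)+a+O(\ep^{1/2-\delta}).
\]
At these sites the left-moving terms of $v$ and $\tilde u$ are $O(\ep)$. So Theorem \ref{heat thm}, with $\alpha$ small, gives
\[
u(2j,t)-v(2j,t)=A(\ep(j-t))-A(\ep(j-t)+a)+o(|a|).
\]
For bounded $a$ and large $R$, the functions $(A-A(\cdot+a))/a$ are supported in $[-R,R]$, bounded in $C^1$ and bounded below in $L^2(\R)$. Hence $E_\ep(t)\gtrsim\ep^{-1/2}|a|\asymp\sqrt{\ep t\log\log t}$.

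Now let $b=1$ and $w=u-v$. The residual $\dot v-Dv$ is $O(\ep^{3/2})$ in $\ell^2$, and its time derivative is $O(\ep^{5/2})$. Since $D$ is antisymmetric,
\begin{equation}\label{test}
\frac d{dt}\langle\mu w,\dot v\rangle=-\langle y,\dot v^2\rangle+\langle y,w\ddot v\rangle+O(\ep^2).
\end{equation}
For $0\le t\le T_0/\ep$ the sequence $\ddot v$ is supported in $|n|\ls1/\ep$. Cut each parity class of this range into blocks of $\lfloor\ep^{-1/4}\rfloor$ sites. Almost surely, the averages of $y$ over the blocks are $O(\ep^{1/9})$ for small $\ep$. Thus
\[
|\langle y,w\ddot v\rangle|\ls\ep^{1/9}\norm{w\ddot v}_1+\ep^{-1/4}\norm{D(w\ddot v)}_1=o(\ep^{3/2}),
\]
by Theorem \ref{wave thm}(b) and the bounds $\norm{Dw}\ls\ep^{1/2}$, $\norm{\ddot v}\ls\ep^{3/2}$ and $\norm{D\ddot v}\ls\ep^{5/2}$. Integrating \eqref{test} and using $\norm{\dot v}\ls\ep^{1/2}$, we obtain
\[
E_\ep(T_\ep)\gtrsim\ep^{1/2}\Big|\sum_ny_n\Xi_n(\ep j)\Big|-o(1),\qquad\Xi_n(X):=\int_0^{T_0}\big(B'(X+S)+(-1)^nA'(X-S)\big)^2dS .
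\]
Neither $\Xi_0$ nor $\Xi_1$ vanishes identically, for otherwise $A'$ and $B'$ would be constant.

Strassen's theorem \cite{St} concerns independent walks with i.i.d.\ centered steps of unit variance. Rescale time by $\ep$ and divide by $\sqrt{2\ep^{-1}\log\log(1/\ep)}$. Then the joint paths are almost surely relatively compact for uniform convergence on a bounded interval, and their limit points are the paths $\psi$ with $\psi(0)=0$ and $\int|\psi'|^2\le1$. Apply this to the even and odd sites on each side of the origin, and sum by parts. We get
\[
\limsup_{\ep\to0^+}\frac{\ep^{1/2}\sum_ny_n\Xi_n(\ep j)}{\sqrt{2\log\log(1/\ep)}}=\Big(\int\big(\sigma_0^2\Xi_0^2+\sigma_1^2\Xi_1^2\big)\Big)^{1/2}>0 .\qedhere
\]
\end{proof}

\subsection{The heat equation}
By Lemma \ref{loc}, the solution spends most of its time near a subspace of dimension about $1/\ep$. It must therefore return, at least in part, to its initial state. We quantify this with the tensor power argument of Welch \cite{We}.

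\begin{theorem}\label{heat sharp}
Let $\Phi,\Psi$ be Schwartz functions, not both zero. Almost surely, for every $\alpha\in(0,1]$,
\[
\tilde E_\ep\big(\exp(\ep^{-\alpha})\big)=\ep^{(1-\alpha)/2+o(1)}\qquad\text{as }\ep\to0^+,
\]
and for every $\alpha>1$ we have $\liminf_{\ep\to0^+}\tilde E_\ep(\exp(\ep^{-\alpha}))>0$.
\end{theorem}

\begin{proof}
By monotonicity it suffices to treat a fixed $\alpha\le5/4$. The upper bound follows from Theorem \ref{heat thm} and the boundedness of $u$ and $\tilde u$. Let $0<\delta<\min(\alpha,1/10)$, $T=\exp(\ep^{-\alpha})$, $\eta=1/T$ and $f=f_\ep$. We will show that w.o.p.
\begin{equation}\label{lower}
\tilde E_\ep(T)\gtrsim\min\big(1,\ep^{(1-\alpha)/2+3\delta}\big).
\end{equation}
The theorem then follows from \eqref{lip} and the Borel--Cantelli lemma, as before.

Let $N_1=\ep^{-2-3\delta}$. By Plancherel's theorem,
\[
\frac1T\int_0^T\norm{1_{|n|>N_1}u(t)}^2dt\ls\eta\int_\R\norm{1_{|n|>N_1}G\mu f}^2d\la .
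\]
For $\ep^{1+\delta}\le|\la|\le\ep^{1-\delta}$ we use $|(G\mu f)(n)|^2\ls\norm f_1\sum_{n'}|f(n')||G(n,n')|^2$. By Lemma \ref{loc} and the decay of $f$, the contribution of these $\la$ has mean $O(\ep^q)$ for every $q$. By the spectral theorem and Lemma \ref{basic}(a), the other $\la$ contribute at most a constant times
\[
\norm{\Pi_{2\ep^{1+\delta}}f}^2+\ep^{2\delta-2}\norm{Df}^2+\eta\ep^{-1-\delta}\norm f^2\ls\ep^{\delta-1}.
\]
So w.o.p.\ the time average is $O(\ep^{\delta-1})$, whereas $\norm f^2\asymp1/\ep$.

Cut $[-N_1,N_1]$ into blocks of length about $\ep^{\delta-1}$. Let $\mathcal S$ be the space of real sequences which vanish outside $[-N_1,N_1]$ and are constant on each parity class of each block. Its dimension is at most $N_2:=\lceil\ep^{-1-5\delta}\rceil$. By the discrete Poincar\'e inequality, the distance from $u(t)$ to $\mathcal S$ is $\ls\norm{1_{|n|>N_1}u(t)}+\ep^{\delta-1}\norm{Du(t)}$. Let $\hat u(t):=u(t)/\norm f_\mu$, and let $\Pi$ be the orthogonal projection onto $\mathcal S$ for $\langle\cdot,\cdot\rangle_\mu$. We conclude that w.o.p.
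\[
\frac1T\int_0^T\norm{\Pi\hat u(t)}_\mu^2\,dt\ge\frac12 .
\]

Put $q:=\min(N_2,\lfloor\ep^{\delta-\alpha}\rfloor)$. Consider the average over $[0,T]$ of the rank one projections onto $\hat u(t)^{\otimes q}$. Compress this operator to the symmetric tensors over $\mathcal S$, a space of dimension at most $\binom{N_2+q-1}q\le(2eN_2/q)^q$. By Jensen's inequality the compression has trace at least $2^{-q}$. The squared Hilbert--Schmidt norm of the operator is at least the square of this trace divided by that dimension. That is,
\[
\frac1{T^2}\int_0^T\!\!\int_0^T\langle\hat u(t-t'),\hat u(0)\rangle_\mu^{2q}\,dt\,dt'\ge\Big(\frac q{8eN_2}\Big)^q .
\]
The right side exceeds $4T^{-1/2}$ for small $\ep$, because $q\log N_2=o(\log T)$. The pairs with $|t-t'|\le T^{1/2}$ contribute at most $2T^{-1/2}$ to the left side. Hence there is a $t$ with $T^{1/2}\le|t|\le T$ and $|\langle u(t),f\rangle_\mu|\gtrsim(q/N_2)^{1/2}/\ep$.

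Since $\norm f_1\ls1/\ep$, it follows that $\norm{u(t)}_\infty\gtrsim(q/N_2)^{1/2}$. On the other hand $\norm{\tilde u(t)}_\infty\ls(\ep^2|t|)^{-1/2}$, which is smaller than every power of $\ep$. This proves \eqref{lower}.
\end{proof}

\section{Conclusion}\label{conc}
Long waves in the random linear FPUT lattice pass through three regimes. For times $o(\ep^{-2}/\log\log(1/\ep))$ they almost surely follow the wave equation in the energy norm. Beyond that, the pulses are displaced by a random walk and spread diffusively, while the remainder of the solution stays uniformly small. Finally, when $\log t$ reaches $\ep^{-1+o(1)}$, the trapped energy refocuses and the solution regains an amplitude of order one.

We have found this last threshold only up to the $o(1)$ in the exponent. It is natural to conjecture that $\tilde E_\ep(T_\ep)\to0$ exactly when $\ep\log T_\ep\to0$, and we have not proved this. The corresponding questions for nonlinear springs and in higher dimensions are also left open, since our argument depends on the Green's function and on inserting the coefficients along a line.

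\end{document}
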